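\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\QQ}{\mathcal Q}

\title[Linear relations in Bergman complexes]{Linear relations in Bergman complexes of lattice path matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Delucchi and Dlugosch for a face of the Bergman complex of a lattice path matroid to be a simplex, by finding the linear relations among the vertices of the face. The same relations yield the polyhedral type of every face and a corrected description of the face poset.
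\end{abstract}

\maketitle

\section{Introduction}

The \emph{Bergman fan} of a subvariety of a complex torus records the directions in which the variety escapes to infinity. Its study goes back to Bergman \cite{Be} and to Bieri and Groves \cite{BG}. For a linear space the fan depends only on the underlying matroid, as Sturmfels observed \cite{St}, and the construction makes sense for every matroid $M$. The link of the origin in this fan is the \emph{Bergman complex} $\Gamma_M$. Ardila and Klivans \cite{AK} triangulated it by chains of flats. Feichtner and Sturmfels \cite{FS} triangulated it by nested sets, and determined when the minimal nested set complex equals $\Gamma_M$. The cells of $\Gamma_M$ itself need not be simplices, and one would like to recognize those that are.

\emph{Lattice path matroids}, due to Bonin, de Mier and Noy \cite{BMN}, have as their bases the lattice paths lying between two given ones. For this class Delucchi and Dlugosch \cite{DD} showed that a cell fails to be a simplex exactly when two of its vertices come from vertically aligned corners of the bounding paths, more than one unit apart. Their proof uses the classification of connected flats from \cite{BM} to find the vertices of $\Gamma_M$. It then examines a redundant vertex of a cell, in two cases and through three claims about rerouting paths. The polytopes of these matroids have also been studied in their own right: see \cite{Bi,KMR} for their inequalities and \cite{AJK,Bi,BKV} for their facets and faces.

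In this paper we prove the criterion by linear algebra. The vertices of a cell are indicator vectors of singletons and of initial or final segments of the ground set. The segments cut the ground set into blocks, and the vectors are dependent exactly when one block is filled by the singletons. Such a block joins two vertically aligned corners. The argument needs no rerouting of paths and no information about flats or minors. Its only input is a list of inequalities for the matroid polytope, which we prove in a few lines. The underlying principle is familiar: in partial sum coordinates all the inequalities are difference constraints, and the normals of such constraints are independent when they form a forest (compare \cite{JL,LP,PRW}).

Section \ref{sec:prelim} sets up the notation and gives the inequalities and the vertices of $\Gamma_M$. Section \ref{sec:simpl} proves the criterion, for a single face (Theorem \ref{thm:simpl}) and for the whole complex (Corollary \ref{cor:simpl}). Section \ref{sec:faces} derives the face poset (Theorem \ref{thm:poset}) and the polyhedral type of the faces (Corollary \ref{cor:join}). All four results originate in \cite{DD}, whose arXiv version we follow. The description of the face poset is not correct as printed there, so we prove it with an amended definition; Example \ref{ex:square} shows that the amendment is needed.

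\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids and their polytopes}

We refer to \cite{Ox} for matroids and to \cite{Zi} for polytopes. Let $M$ be a connected matroid of rank $r$ on $[n]=\{1,\dots,n\}$, with $n\ge2$. For $F\subseteq[n]$ let $e_F\in\RR^n$ be its indicator vector, and put $\one=e_{[n]}$. The \emph{matroid polytope} $P$ is the convex hull of the vectors $e_B$, where $B$ runs over the bases. It has dimension $n-1$ \cite[Proposition 2.4]{FS}, so its affine hull is
\[
H=\{x\in\RR^n : x_1+\dots+x_n=r\}.
\]
Outer normals of facets of $P$ are elements of $\RR^n/\RR\one$. Distinct nonempty proper subsets $F$ of $[n]$ give vectors $e_F$ that span distinct rays in this quotient.

\subsection{Bergman complexes}

Let $P^\vee\subseteq\RR^n/\RR\one$ be the polar of $P$ with respect to a point of its relative interior. For a face $\alpha$ of $P^\vee$, write $\alpha^\vee$ for the dual face of $P$. Call $x\in\RR^n$ \emph{positive} if all its coordinates are positive.

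\begin{definition}[{\cite[Theorem 2.7]{FS}}]
The \emph{Bergman complex} $\Gamma_M$ consists of the faces $\alpha$ of $P^\vee$ such that $\alpha^\vee$ contains a positive point. Equivalently, the matroid whose bases are the vertices of $\alpha^\vee$ has no loop. We include the empty face, and order $\Gamma_M$ by inclusion.
\end{definition}

The vertices of $\Gamma_M$ are thus dual to the facets of $P$ that lie in no hyperplane $x_i=0$. If such a facet has outer normal $e_F$, then $F$ is called the \emph{flacet} of the vertex.

\begin{remark}\label{rem:indep}
The vertices of $\alpha\in\Gamma_M$ are positive multiples of the outer normals of the facets containing $\alpha^\vee$, and they lie in an affine hyperplane that misses the origin. Hence $\alpha$ is a simplex if and only if these normals are linearly independent in $\RR^n/\RR\one$.
\end{remark}

\subsection{Lattice path matroids}

A lattice path from $(0,0)$ to $(m,r)$ has $n=m+r$ steps, each East ($E$) or North ($N$). We identify it with the indicator vector of its set of North steps. For any $x\in\RR^n$ and $0\le k\le n$, the \emph{height} of $x$ after $k$ steps is
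\[
h_x(k)=x_1+\dots+x_k .
\]
Fix two such paths $p$ and $q$, write $p(k)$ and $q(k)$ for their heights, and suppose that $q(k)\le p(k)$ for all $k$. The paths between $q$ and $p$ are the bases of the \emph{lattice path matroid} $M(p,q)$. It is connected if and only if $p$ and $q$ meet only at their endpoints \cite[Theorems 3.3 and 3.6]{BMN}.

\begin{assumption}
From now on $M=M(p,q)$ is connected and $n\ge2$. In particular, $p$ begins with $N$ and ends with $E$, while $q$ begins with $E$ and ends with $N$.
\end{assumption}

\subsection{Inequalities and vertices}

For a lattice point $v=(a,b)$ put $|v|=a+b$.

\begin{definition}[Bays, fundamental flats, straits]
A \emph{$p$-bay} is a point where $p$ turns from East to North. A \emph{$q$-bay} is a point where $q$ turns from North to East. Let $U$ be the set of all bays. The \emph{fundamental flat} $F_v$ of a bay $v$ is $\{1,\dots,|v|\}$ for a $p$-bay and $\{|v|+1,\dots,n\}$ for a $q$-bay. A \emph{strait} is a pair $(u,v)$ consisting of a $q$-bay $u=(a,y)$ and a $p$-bay $v=(a,z)$ with $z-y>1$.
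\end{definition}

\begin{remark}\label{rem:aligned}
By the Assumption, a bay $v=(a,b)$ has $2\le|v|\le n-2$ and $0<a<m$. The vertical line through $v$ meets $p$ and $q$ in disjoint segments, possibly single points. On this line only the bottom of the upper segment can be a $p$-bay, and only the top of the lower segment can be a $q$-bay. So two distinct points of $U\cup\{(0,0),(m,r)\}$ on a common vertical line are always a $q$-bay and a $p$-bay above it.
\end{remark}

To each $c\in U\cup[n]$ we attach an affine function $\sigma_c$ on $H$:
\[
\sigma_c(x)=
\begin{cases}
b-h_x(|c|) & \text{if $c=(a,b)$ is a $p$-bay},\\
h_x(|c|)-b & \text{if $c=(a,b)$ is a $q$-bay},\\
1-x_c & \text{if $c\in[n]$}.
\end{cases}
\]
With $F_i=\{i\}$ for $i\in[n]$, the outer normal of the inequality $\sigma_c\ge0$ is the class $\nu_c$ of $e_{F_c}$ in $\RR^n/\RR\one$. If a $q$-bay $u$ and a $p$-bay $v$ lie on a common vertical line, the definitions give
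\begin{equation}\label{eq:rel}
\sigma_u+\sigma_v=\sum_{i\in X(u,v)}\sigma_i,
\qquad\text{where } X(u,v)=\{|u|+1,\dots,|v|\}.
\end{equation}

The next lemma is a variant of \cite[Theorems 3.3 and 3.4]{KMR}; see also \cite[Lemma 3.8]{Bi}. We prove it by the standard device of rounding with a common threshold.

\begin{lemma}\label{lem:ineq}
The polytope $P$ is cut out of $H$ by the inequalities $x_i\ge0$ for $i\in[n]$ and $\sigma_c\ge0$ for $c\in U\cup[n]$.
\end{lemma}

\begin{proof}
Every path between $q$ and $p$ satisfies the inequalities. Conversely, let $x\in H$ satisfy them. Since $0\le x_i\le1$, the difference $h_x-p$ weakly increases along the East steps of $p$ and weakly decreases along its North steps. Its maximum is therefore attained at a $p$-bay or at an endpoint, whence $h_x\le p$. Symmetrically, $h_x\ge q$. For each $t\in[0,1)$, the function $k\mapsto\lfloor h_x(k)+t\rfloor$ is then the height of a lattice path between $q$ and $p$. Its average over $t$ is $h_x$, so $x\in P$.
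\end{proof}

Consequently every vertex of $\Gamma_M$ is dual to a facet $\sigma_c=0$, for a unique $c\in U\cup[n]$, and has flacet $F_c$. We denote this vertex by $c$. The vertex set of a face $\alpha$ then splits as
\[
V(\alpha)=\omega(\alpha)\cup J(\alpha),\qquad \omega(\alpha)\subseteq U,\quad J(\alpha)\subseteq[n].
\]

We now determine which $c$ occur. This is not needed for Theorem \ref{thm:simpl}, only for the results that follow it.

\begin{definition}[Land necks]\label{def:neck}
For $i\in[n]$ put $i^-=\min(i-1,n-2)$ and $i^+=\max(i,2)$. We call $i$ a \emph{land neck} if $p(i^+)-q(i^-)\le1$. For $1<i<n$ this says that $p(i)=q(i-1)+1$.
\end{definition}

The wording of \cite[Definition 2.5]{DD} is shifted by one index from Figure 1 of that paper, and it makes no provision for $i=1,n$. Definition \ref{def:neck} agrees with the figure, and with it \cite[Lemma 2.6]{DD} holds as stated:

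\begin{lemma}\label{lem:vert}
The vertices of $\Gamma_M$ are the bays and those $i\in[n]$ that are not land necks.
\end{lemma}

\begin{proof}
An inequality of Lemma \ref{lem:ineq} defines a facet if some point of $H$ violates it and no other. For a bay, such a point is obtained from the bounding path by exchanging the two steps at the bay. If $i$ is not a land neck, take the point with heights
\[
h(k)=q(\min(k,n-2))\ \text{ for } k<i,\qquad h(k)=p(\max(k,2))\ \text{ for } k\ge i .
\]
Its $i$th coordinate is at least $2$, its other coordinates are $0$ or $1$, and $h(k)\in\{p(k),q(k)\}$ for $2\le k\le n-2$. So it violates only $\sigma_i\ge0$. In both cases $|F_c|\le n-2$, since for $n=2$ both elements are land necks. A facet inside $x_j=0$ has outer normal $e_{[n]\setminus\{j\}}$, so ours is not of this kind, and $c$ is a vertex.

Now let $i$ be a land neck, and let $x\in P$ have $x_i=1$. Then equality holds throughout
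\[
1\le h_x(i^+)-h_x(i^-)\le p(i^+)-q(i^-)\le1 .
\]
For $i=1$ this forces $x_2=0$, and for $i=n$ it forces $x_{n-1}=0$. For $1<i<n$ it fixes both $h_x(i-1)$ and $h_x(i)$, so that $\sigma_i=0$ is not a facet. In no case is $i$ a vertex.
\end{proof}

\section{The criterion for simpliciality}\label{sec:simpl}

As in \cite{DD}, order the bays by declaring $(a,b)<(a',b')$ when $a\le a'$ and $b<b'$. Given a chain $\omega=\{v_1<\dots<v_\ell\}$, put $v_0=(0,0)$ and $v_{\ell+1}=(m,r)$. The \emph{blocks} of $\omega$ are the intervals
\[
\pi_j=\{|v_{j-1}|+1,\dots,|v_j|\},\qquad 1\le j\le \ell+1,
\]
which partition $[n]$.

\begin{theorem}[{\cite[Theorem 3.1]{DD}}]\label{thm:simpl}
A face $\alpha$ of the Bergman complex of a connected lattice path matroid $M(p,q)$ fails to be a simplex if and only if its flacets include the fundamental flats of a $q$-bay $(a,y)$ and of a $p$-bay $(a,z)$ with $z-y>1$, that is, if and only if $V(\alpha)$ contains both bays of a strait.
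\end{theorem}

\begin{proof}
Suppose that $V(\alpha)$ contains both bays of a strait $(u,v)$. By \eqref{eq:rel}, on the intersection of the facets $\sigma_u=0$ and $\sigma_v=0$ we have $x_i=1$ for all $i\in X(u,v)$. This fixes $h_x(k)$ for $|u|\le k\le|v|$, so the intersection has codimension at least $3$ in $H$. The vertices $u$ and $v$ therefore span no edge, and $\alpha$ is not a simplex.

For the converse, write $\omega=\omega(\alpha)$ and $J=J(\alpha)$, and pick a positive $x\in\alpha^\vee$. As $k$ runs from $0$ to $n$, the point $(k-h_x(k),h_x(k))$ moves weakly right and strictly up, and it visits every bay in $\omega$. So $\omega$ is a chain $v_1<\dots<v_\ell$. Each $F_{v_j}$ is $\pi_1\cup\dots\cup\pi_j$ or its complement. Hence $\one$ and the vectors $e_{F_v}$, $v\in\omega$, form a basis of the space of vectors that are constant on each block. The vectors $e_{\{i\}}$, $i\in J$, form a basis of the space of vectors supported on $J$. The linear relations among the $\nu_c$, $c\in V(\alpha)$, correspond to the vectors in the intersection of these two spaces. Thus
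\begin{equation}\label{eq:count}
\dim\{\text{relations among the $\nu_c$, $c\in V(\alpha)$}\}=\#\{j:\pi_j\subseteq J\}.
\end{equation}
If $\alpha$ is not a simplex, Remark \ref{rem:indep} now gives a block $\pi_j\subseteq J$. Since $x_i=1$ on $\pi_j$, the points $u=v_{j-1}$ and $v=v_j$ lie on a vertical line. By Remark \ref{rem:aligned} they are a $q$-bay and a $p$-bay, with $X(u,v)=\pi_j$. If $\pi_j$ were a singleton $\{i\}$, then \eqref{eq:rel} would place the facet $\sigma_i=0$ inside the different facet $\sigma_u=0$. So $(u,v)$ is a strait.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.2]{DD}}]\label{cor:simpl}
The complex $\Gamma_M$ is simplicial if and only if there is no strait, that is, if and only if any two vertically aligned bays are one unit apart.
\end{corollary}

\begin{proof}
It remains to see that the bays of a strait $(u,v)$ lie in a common face. By Lemma \ref{lem:vert} there are positive points $x',x''\in P$ with $\sigma_u(x')=\sigma_v(x'')=0$. Let $x$ agree with $x'$ before the interval $X(u,v)$, with $\one$ on it, and with $x''$ after it. The segment from $u$ to $v$ lies between $q$ and $p$, so $q\le h_x\le p$. By Lemma \ref{lem:ineq}, $x$ is a positive point of $P$, and $\sigma_u(x)=\sigma_v(x)=0$. The dual of the smallest face of $P$ containing $x$ is the required face.
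\end{proof}

\section{The structure of the complex}\label{sec:faces}

\subsection{The face poset}

By a \emph{strait of $\alpha$} we mean a strait with both bays in $V(\alpha)$. We first make the count \eqref{eq:count} explicit.

\begin{lemma}\label{lem:rel}
Let $\alpha$ be a face of $\Gamma_M$.
\begin{itemize}
\item[(a)] A strait $(u,v)$ is a strait of $\alpha$ if and only if $X(u,v)\subseteq J(\alpha)$.
\item[(b)] The equations $\nu_u+\nu_v=\sum_{i\in X(u,v)}\nu_i$, one for each strait of $\alpha$, involve pairwise disjoint sets of vertices. They form a basis of the linear relations among the $\nu_c$, $c\in V(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a$ be the abscissa of $u$ and $v$, and let $i\in X(u,v)$. Since $q$ leaves $u$ going East, $q(i-1)\le i-1-a$, with equality only for $i=|u|+1$. Since $p$ reaches $v$ going East, $p(i)\ge i-a$, with equality only for $i=|v|$. As $|v|-|u|>1$, one of the two inequalities is strict, so $i$ is not a land neck. By Lemma \ref{lem:vert}, all terms of \eqref{eq:rel} thus belong to vertices of $\Gamma_M$. They are nonnegative on $P$, so the terms on the left all vanish on $\alpha^\vee$ if and only if those on the right do.

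(b) The equations are the linear parts of \eqref{eq:rel}. By Remark \ref{rem:aligned}, different straits share no bay, and the two bays of a strait of $\alpha$ are consecutive in $\omega(\alpha)$. So $X(u,v)$ is a block, and the equations have disjoint supports. In the proof of Theorem \ref{thm:simpl} we saw that every block contained in $J(\alpha)$ arises in this way. Now apply \eqref{eq:count}.
\end{proof}

For a chain $\omega$, consider the lattice paths from $v_{j-1}$ to $v_j$ that stay between $q$ and $p$. Such paths exist: take any path from $v_{j-1}$ to $v_j$ and truncate its heights to the intervals $[q(k),p(k)]$. Their height functions are closed under pointwise maximum and minimum. So they are the bases of a lattice path matroid $M_j(\omega)$ on $\pi_j$, possibly disconnected.

\begin{definition}\label{def:Q}
Let $\QQ(p,q)$ be the set of pairs $(\omega,J)$, where $\omega$ is a chain of bays and $J\subseteq[n]$ contains no land neck, such that
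\begin{itemize}
\item[(Q1)] $J\cap\pi_j$ is an independent flat of $M_j(\omega)$, for every block $\pi_j$ of $\omega$;
\item[(Q2)] for every strait $(u,v)$, we have $u,v\in\omega$ if and only if $X(u,v)\subseteq J$.
\end{itemize}
We order $\QQ(p,q)$ by inclusion in both entries.
\end{definition}

This amends \cite[Definition 4.2]{DD} in two ways: the first and last blocks are included in (Q1), and the ``if'' part of (Q2) is added.

\begin{theorem}[{cf.\ \cite[Theorem 4.3]{DD}}]\label{thm:poset}
The map $\alpha\mapsto(\omega(\alpha),J(\alpha))$ is an isomorphism of posets from $\Gamma_M$ to $\QQ(p,q)$.
\end{theorem}

\begin{proof}
For a chain $\omega$ and a set $J\subseteq[n]$, let $f(\omega,J)$ be the face of $P$ on which $\sigma_c=0$ for all $c\in\omega\cup J$. Its vertices are obtained by choosing, for each $j$, a basis of $M_j(\omega)$ containing $J\cap\pi_j$. A subset $I$ of a nonempty matroid is an independent flat exactly when every element lies in a basis containing $I$. Hence (Q1) holds if and only if $f(\omega,J)$ contains a positive point.

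For $\alpha\in\Gamma_M$, the set $\omega(\alpha)$ is a chain and $\alpha^\vee=f(\omega(\alpha),J(\alpha))$. With Lemmas \ref{lem:vert} and \ref{lem:rel}(a), this shows that the map takes values in $\QQ(p,q)$. It is an order embedding, because faces are ordered as their vertex sets are.

To prove surjectivity, let $(\omega,J)\in\QQ(p,q)$ and put $Y=\omega\cup J$. By (Q1) we have $f(\omega,J)=\beta^\vee$ for some $\beta\in\Gamma_M$, and $Y\subseteq V(\beta)$ by Lemma \ref{lem:vert}. Consider the basic relations of Lemma \ref{lem:rel}(b) for $\beta$. By (Q2), each of them either involves only elements of $Y$, or involves an element outside $Y$ on each side. Their supports are disjoint, so we can choose numbers $\tau_c$, $c\in V(\beta)$, that satisfy the same equations, vanish on $Y$ and are positive off $Y$. There is then a linear functional sending each $\nu_c$ to $\tau_c$. It is nonnegative on $\beta$ and vanishes on a face of $\beta$ with vertex set $Y$.
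\end{proof}

\begin{example}\label{ex:square}
Let $p=NNNENE$ and $q=ENENNN$, as in Figure \ref{fig:square}. The only bays are $u=(1,1)$ and $v=(1,3)$. They form a strait with $X(u,v)=\{3,4\}$, and there are no land necks. The bases containing $\{3,4\}$ are $1345$, $1346$, $2345$ and $2346$. So $\{3,4\}$ is an independent flat, and the pair $(\emptyset,\{3,4\})$ meets the conditions of \cite[Definition 4.2]{DD}, even when they are imposed on all blocks. But all four paths pass through $u$ and $v$, so $\{3,4\}$ is not the vertex set of a face. The pairs that do come from faces also meet those conditions. The poset defined there is therefore strictly larger than $\Gamma_M$, and cannot be isomorphic to it.
\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (0,0) grid (1,3);
\draw (1,1) grid (2,4);
\draw[ultra thick] (1,1) -- (1,3);
\fill (1,1) circle (4pt) node[below right] {$u$};
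\fill (1,3) circle (4pt) node[above left] {$v$};
\draw[fill=gray!15] (8,0.5) -- (9.5,2) -- (8,3.5) -- (6.5,2) -- cycle;
\draw[dashed] (6.5,2) -- (9.5,2);
\fill (8,0.5) circle (3pt) node[below] {$u$};
\fill (8,3.5) circle (3pt) node[above] {$v$};
\fill (6.5,2) circle (3pt) node[left] {$3$};
\fill (9.5,2) circle (3pt) node[right] {$4$};
\end{tikzpicture}
\caption{A strait, and the smallest face of $\Gamma_M$ containing its bays. The dashed diagonal is not a face.}
\label{fig:square}
\end{figure}

\subsection{The faces as polytopes}

A \emph{bipyramid} over a simplex of positive dimension is the convex hull of the simplex and a segment, where the two affine hulls meet in a single point that is relatively interior to both. The ends of the segment are its \emph{apices}.

\begin{corollary}[{\cite[Corollary 4.4]{DD}}]\label{cor:join}
Every face $\alpha$ of $\Gamma_M$ is the join of the following polytopes:
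\begin{itemize}
\item[(i)] for each strait $(u,v)$ of $\alpha$, a bipyramid with apices $u$ and $v$ over the simplex with vertex set $X(u,v)$;
\item[(ii)] a simplex, possibly empty, on the remaining vertices.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rel}(b), the linear spans of these groups of vertices form a direct sum. So $\alpha$ is the join of their convex hulls, and the last group is independent. The group of a strait satisfies exactly one relation, up to scaling. By Remark \ref{rem:indep}, this relation equates a convex combination of the vertices $u,v$ with a convex combination of the vertices in $X(u,v)$, and all its coefficients are positive. The convex hull of the group is therefore a bipyramid.
\end{proof}

\end{document}
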